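\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vide}{\varnothing}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathrm{TV}}}

\title{Sharp ergodic properties of birth-death-move processes with applications to stable pair interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

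\begin{document}
\maketitle

\begin{abstract}
We study finite populations that move according to a Markov process and gain or lose one individual at a time. For the class of processes whose birth and death intensities obey given bounds depending on the population size, we compute the largest possible total variation distance to equilibrium, at each time and for each initial size. No Feller property, continuity or global boundedness of the intensities is required. This yields necessary and sufficient conditions for ordinary, geometric and uniform ergodicity of the class, and the best geometric rate. We then consider Gibbs dynamics in finite volume, where attraction between particles can make such bounds useless. We obtain an explicit geometric rate for every stable pair potential and every activity, without local stability. It holds from almost every configuration for any motion preserving the Gibbs measure, and from every configuration when the particles are motionless or follow a Langevin diffusion. The full Lennard-Jones potential, with its attractive part, is covered.
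\end{abstract}

\section{Introduction}

Birth-death-move processes \citep{LL} extend the spatial birth-death processes of \cite{preston} by letting the individuals move between jumps. Their state space is a union $E=\bigcup_{n\ge0}E_n$, where $n$ is the population size. Their ergodic theory is due to \cite{LLM}, referred to below as LLM, who carried over the results of \cite{preston} and \cite{moller} by comparing the population size with a birth-death chain $\eta$ on $\N$. Their main theorem gives convergence to a unique invariant measure when $\eta$ is ergodic. It assumes that $E$ is locally compact, that the jump intensity is continuous and bounded, and that both the move and the jump kernel preserve $C_0(E)$. This excludes a constant death rate per individual, and also uniform deaths in an unbounded window. The later statistical work of \cite{BL} relies on the same comparison, again with bounded intensities.

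In Section~\ref{sec:ergo} we remove these assumptions and determine exactly what the comparison can give. Among all processes dominated by $\eta$, we find the largest distance to equilibrium at time $t$ from a state of size $n$, and we exhibit one process that attains it for all $n$ and $t$ (Theorem~\ref{th:main}). The optimal geometric rate is the bottom of the spectrum of $\eta$ killed at $0$. It also turns out that the sufficient conditions for a geometric rate stated in the arXiv version of LLM are too weak, and we replace them by a necessary and sufficient one. Our coupling is driven by a Poisson measure, in the manner of \cite{KM} and \cite{GK}. Bounds in terms of the hitting time of the lowest state appear in \cite{moller} and, for stochastically ordered processes, in \cite{LMT}.

Since this bound is attained, further progress needs information beyond the population size. The natural test case is the Gibbs dynamics of LLM, which they treat for locally stable potentials, such as the repulsive part of the Lennard-Jones potential. Local stability is also the standard hypothesis for geometric ergodicity of the birth-death Metropolis--Hastings algorithm \citep{GM,geyer}. The full Lennard-Jones potential violates it, and the chain $\eta$ of the Gibbs dynamics is then not ergodic. In Section~\ref{sec:gibbs} we show that it is enough for \emph{some} particles, rather than all, to be removable at a bounded energy cost (Theorem~\ref{th:gibbs}). In Section~\ref{sec:pair} we deduce geometric ergodicity for every stable pair potential when each particle dies at rate one. For the dynamics of LLM and for the Metropolis--Hastings algorithm we obtain it for every superstable pair potential (Theorem~\ref{th:pair}). The proof combines an observation of \citet[Section~4.2]{ruelle} on stable potentials with a path argument in the spirit of \cite{DS}.

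Spectral gaps for Gibbs birth-death dynamics without move have been studied by \cite{BCC}, \cite{KL} and \cite{KKO}. For recent mixing results, see \cite{BGP}, \cite{KVZ} and \cite{GJ}. These works obtain bounds that are uniform in the volume, under restrictions on the activity or on the form of the potential. Our rate needs no such restriction beyond stability, but it decreases exponentially with the volume and we do not claim that it is optimal.

The coupling is constructed in Appendix~\ref{app:coupling}, and the longer proofs on Gibbs dynamics are in Appendix~\ref{app:gibbs}. Statement numbers in LLM refer to the arXiv version.

\section{Birth-death-move processes}

\subsection{Iterative construction}\label{sec:construction}

Let $E=\bigcup_{n\ge0}E_n$ be a disjoint union, where each $E_n$ is a Borel subset of a Polish space and $E_0=\{\vide\}$. We write $n(x)=n$ for $x\in E_n$. The process is specified by:
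\begin{enumerate}
\item A homogeneous Markov process $Y$, the move, with c\`adl\`ag paths that stay in $E_{n(Y_0)}$. Its law $\P^Y_x$ is measurable in the starting point $x$.
\item Measurable intensities $\beta,\delta:E\to\R_+$ with $\delta(\vide)=0$. We set $\alpha=\beta+\delta$ and assume that $\int_0^t\alpha(Y_u)\,\dd u<\infty$, $\P_x^Y$-a.s., for all $x$ and $t$.
\item Probability kernels $K_\beta$ from $E_n$ to $E_{n+1}$ and $K_\delta$ from $E_n$ to $E_{n-1}$, defined where the corresponding intensity is positive.
\end{enumerate}
Set $T_0=0$. Given $X_{T_j}$, draw a path $Y^{(j)}$ with law $\P^Y_{X_{T_j}}$, and then $T_{j+1}$ such that $T_{j+1}-T_j>t$ with conditional probability $\exp(-\int_0^t\alpha(Y^{(j)}_u)\,\dd u)$. Put $X_t=Y^{(j)}_{t-T_j}$ on $[T_j,T_{j+1})$. Finally draw $X_{T_{j+1}}$ from the kernel $(\beta K_\beta+\delta K_\delta)/\alpha$ evaluated at $Y^{(j)}_{T_{j+1}-T_j}$. If $\lim T_j<\infty$, the process explodes and is sent to a cemetery.

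By construction, $X$ starts afresh at each jump time. It also does so at a fixed time $s$. Indeed, on $\{T_j\le s<T_{j+1}\}$ the time $s-T_j$ is known when $Y^{(j)}$ is drawn, so the simple Markov property of $Y^{(j)}$ applies, and the exponential above is multiplicative. Thus $X$ is a Markov process. We denote its transition kernel by $Q_t$, the Dirac mass at $x$ by $\Delta_x$, and we set $\tv{\gamma-\gamma'}=\sup_F|\gamma(F)-\gamma'(F)|$.

\subsection{The dominating chain}

Fix finite numbers $\beta_n\ge0$ for $n\ge0$ and $\delta_n>0$ for $n\ge1$, with $\delta_0=0$. Let $\CC$ be the class of all birth-death-move processes, on any state space as above, such that
\[
\beta(x)\le\beta_{n(x)}\quad\text{and}\quad\delta(x)\ge\delta_{n(x)},\qquad x\in E.
\]
Let $\eta$ be the minimal birth-death chain on $\N$ with rates $\beta_n$ and $\delta_n$, and let $\tau_0=\inf\{t\ge0:\eta_t=0\}$. Put $w_0=1$ and $w_n=\beta_0\cdots\beta_{n-1}/(\delta_1\cdots\delta_n)$. Our basic condition is
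\begin{equation}\label{P}
\P_n(\tau_0<\infty)=1\ \text{ for all }n,\qquad\text{and}\qquad\sum_{n\ge0}w_n<\infty.
\end{equation}
If all $\beta_n$ are positive, the first part means that $\sum_{n\ge1}1/(w_n\delta_n)=\infty$ \citep{karlin}. Each of the two alternative conditions in Theorem~11 of LLM implies \eqref{P}.

Under \eqref{P} the chain does not explode, and its law converges to the invariant probability $\pi_n=w_n/\sum_kw_k$. For an initial law $\nu$ on $\N$, or an initial state $n$, we write
\[
p_\nu(t)=\P_\nu(\eta_t=0),\qquad S_\nu(t)=\P_\nu(\tau_0>t).
\]
Note that $p_\pi\equiv\pi_0$ and that $S_n(t)$ is non-decreasing in $n$. For a bounded measurable function $g$ on $\R_+$, set
\[
I_t[g]=g(t)+\beta_0\int_0^tg(s)\,S_1(t-s)\,\dd s .
\]

\section{Ergodic properties of birth-death-move processes}\label{sec:ergo}

\subsection{Convergence to an invariant measure}

The next proposition isolates a part of the law of $X_t$ that depends on the initial condition only through the function $p_\nu$. It is proved in Appendix~\ref{app:coupling}.

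\begin{prop}\label{prop:coupling}
Assume \eqref{P} and let $X\in\CC$. Then $X$ does not explode. There is a measurable family $(R_s)_{s\ge0}$ of measures on $E$, with $R_s(E)=S_1(s)$, such that the following holds for
\[
\Gamma_t[g]=g(t)\Delta_\vide+\beta_0\int_0^tg(s)R_{t-s}\,\dd s .
\]
If $X_0$ has law $\gamma$ and $n(X_0)$ is stochastically dominated by $\nu$, then $X$ can be coupled with $\eta$ started from $\nu$ so that $n(X_t)\le\eta_t$ for all $t$, and
\begin{equation}\label{lastexit}
\P(X_t\in\cdot\,,\ \tau_0\le t)=\Gamma_t[p_\nu].
\end{equation}
In particular $\gamma Q_t\ge\Gamma_t[p_\nu]$ and $I_t[p_\nu]=1-S_\nu(t)$.
\end{prop}

Our first main result is stated in terms of
\[
D_n(t)=1-I_t[\,p_n\wedge\pi_0\,].
\]

\begin{theo}\label{th:main}
Assume \eqref{P}.
\begin{enumerate}
\item Every $X\in\CC$ has a unique invariant probability measure $\mu$. For all $x,y\in E$ and $t\ge0$,
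\begin{equation}\label{bounds}
\tv{Q_t(x,\cdot)-\mu}\le D_{n(x)}(t),\qquad\tv{Q_t(x,\cdot)-Q_t(y,\cdot)}\le S_{n(x)\vee n(y)}(t).
\end{equation}
\item We have $S_n\vee S_\pi\le D_n\le S_n+S_\pi$. In particular $D_n(t)\to0$ as $t\to\infty$.
\item There are a process in $\CC$ and states $x_n\in E_n$ such that both inequalities in \eqref{bounds} are equalities for $x=x_n$ and $y=\vide$, for all $n$ and $t$.
\end{enumerate}
\end{theo}

\begin{proof}
Two probability measures that dominate a common measure of mass $m$ are at distance at most $1-m$. By Proposition~\ref{prop:coupling}, therefore,
\begin{equation}\label{contraction}
\tv{\gamma Q_t-\gamma'Q_t}\le S_\nu(t)
\end{equation}
whenever the population size is dominated by $\nu$ under both $\gamma$ and $\gamma'$. This gives the second bound in \eqref{bounds}.

Starting $\eta$ from $\pi$, we see that the size under $Q_s(\vide,\cdot)$ is dominated by $\pi$. Hence $\tv{Q_{t+s}(\vide,\cdot)-Q_t(\vide,\cdot)}\le S_\pi(t)$, which tends to $0$. So $Q_t(\vide,\cdot)$ converges in total variation to a probability measure $\mu$, which is invariant and under which the size is dominated by $\pi$. By \eqref{contraction}, $Q_t(x,\cdot)\to\mu$ for every $x$, whence uniqueness. Both $Q_t(x,\cdot)$ and $\mu=\mu Q_t$ dominate $\Gamma_t[p_{n(x)}\wedge\pi_0]$, whose mass is $1-D_{n(x)}(t)$. This proves the first point.

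The lower bound in the second point follows from the monotonicity of $I_t$. Proposition~\ref{prop:coupling} applied to the chain itself gives $p_\nu\le p_0$ for all $\nu$. Thus $p_n\wedge\pi_0\ge p_n+\pi_0-p_0$, and the upper bound follows because $I_t[p_0]=1$.

For the third point, take $E_n=\{n\}\times[0,1]$ for $n\ge1$, with intensities $\beta_n$ and $\delta_n$ on $E_n$. The second coordinate moves according to $u'=1-u$. Jumps leave it unchanged, except that a birth from $\vide$ leads to $(1,0)$ and a death from $E_1$ leads to $\vide$. Let $x_0=\vide$ and $x_n=(n,1)$. In the coupling we have $n(X_t)=\eta_t$ if this holds at time $0$. Under $\mu$, the limit of $Q_t(\vide,\cdot)$, the size has law $\pi$ and the set $\{u=1\}$ is null.

The measure $R_s$ is carried by $\{u=1-\e^{-s}\}$. So $\Gamma_t[g]$ is carried by $\{\vide\}\cup\{u<1-\e^{-t}\}$, and $\Gamma_t[g]\wedge\Gamma_t[g']=\Gamma_t[g\wedge g']$. By \eqref{lastexit}, the remainder $Q_t(x_n,\cdot)-\Gamma_t[p_n]$ is carried by $\{u=1\}$, while $\mu-\Gamma_t[\pi_0]$ is carried by $\{1-\e^{-t}\le u<1\}$. Therefore $Q_t(x_n,\cdot)\wedge\mu=\Gamma_t[p_n\wedge\pi_0]$, which is the first equality. The second holds because $\{u=1\}$ has mass $S_n(t)$ under $Q_t(x_n,\cdot)$ and mass $0$ under $Q_t(\vide,\cdot)$.
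\end{proof}

When $(\beta_n)$ and $(\delta_n)$ are bounded, this extremal process satisfies all the regularity assumptions of LLM. Those assumptions therefore cannot improve \eqref{bounds}.

\subsection{Rate of convergence}

If $\beta_n=0$ for large $n$, then $S_n$ and $S_\pi$ are absorption tails of finite chains, and \eqref{bounds} is a geometric bound. We now suppose that $\beta_n>0$ for all $n$. Under \eqref{P}, let $\bar\pi_n=\sum_{k\ge n}\pi_k$ and
\[
\theta^*=\inf_f\frac{\sum_{k\ge1}\pi_k\delta_k(f_k-f_{k-1})^2}{\sum_{k\ge1}\pi_kf_k^2},\qquad
M=\sup_{n\ge1}\ \bar\pi_n\sum_{k=1}^n\frac1{\pi_k\delta_k},\qquad
\Sigma=\sum_{k\ge1}\frac{\bar\pi_k}{\pi_k\delta_k},
\]
where $f$ ranges over non-zero finitely supported sequences with $f_0=0$. The discrete Hardy inequality \citep{miclo,chen} states that
\begin{equation}\label{hardy}
(4M)^{-1}\le\theta^*\le M^{-1}.
\end{equation}
The restriction to finite supports is harmless here. Indeed $r_N=\sum_{k=1}^N1/(\pi_k\delta_k)\to\infty$, so the cut-offs $k\mapsto(1-r_k/r_N)^+$ increase to $1$ and have energy $1/r_N\to0$.

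\begin{cor}\label{cor:rate}
Suppose that $\beta_n>0$ for all $n$. All members of $\CC$ are non-explosive and have an invariant probability measure if and only if \eqref{P} holds. In that case:
\begin{enumerate}
\item For every $n$, $t^{-1}\log D_n(t)\to-\theta^*$. For every $X\in\CC$,
\[
\tv{Q_t(x,\cdot)-\mu}\le2\,\bar\pi_{n(x)}^{-1/2}\,\e^{-\theta^*t}.
\]
Hence all members of $\CC$ are geometrically ergodic if and only if $M<\infty$, and $\theta^*$ is the best rate common to all of them.
\item All members of $\CC$ are uniformly ergodic if and only if $\Sigma<\infty$. Then $\tv{Q_t(x,\cdot)-\mu}\le\e^{1-t/(\e\Sigma)}$ for all $x$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition \eqref{P} is necessary because $\eta\in\CC$, and it is sufficient by Theorem~\ref{th:main}.

The generator of $\eta$ killed at $0$ and $N+1$ is symmetric with respect to $\pi$. Its top eigenvalue is $-\theta_N$, with $\theta_N\downarrow\theta^*$. Letting $N\to\infty$ in the spectral bound gives $\sum_k\pi_kS_k(t)^2\le\e^{-2\theta^*t}$. Since $S_k$ is non-decreasing in $k$, we get $S_n(t)\le\bar\pi_n^{-1/2}\e^{-\theta^*t}$, and also $S_\pi(t)\le\e^{-\theta^*t}$. In the other direction, the positive top eigenvector shows that $S_1(t)\ge c_N\e^{-\theta_Nt}$ for some $c_N>0$, and $D_n\ge S_\pi\ge\pi_1S_1$. The first point follows from Theorem~\ref{th:main} and \eqref{hardy}.

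The classical formula for mean passage times gives $\sup_n\E_n\tau_0=\Sigma$. If $\Sigma<\infty$, then $\sup_nS_n(\e\Sigma)\le1/\e$. We iterate this bound and integrate the second inequality of \eqref{bounds} against $\mu(\dd y)$. Conversely, uniform ergodicity of the extremal process gives $\sup_nS_n(t)<1$ for some $t$, hence $\Sigma<\infty$.
\end{proof}

\noindent\textbf{Example 1} \textit{(linear rates)}: Suppose that $\beta(x)\le b+b'n(x)$ and $\delta(x)\ge b''n(x)$, with $b>0$ and $0\le b'<b''$. Then \eqref{P} holds and $M<\infty$. The process is thus geometrically ergodic whatever the move, the kernels and the window, which may be $\R^d$. For $b'=0$ and $b''=1$, the chain $\eta$ has spectral gap $1$, whereas \eqref{hardy} gives $\theta^*\le b/(\e^b-1)$. So $X$ may converge much more slowly than $\eta$.

\medskip

\noindent\textbf{Example 2} \textit{(no geometric rate)}: Take $X=\eta$ with $\beta_n=1$ and $\delta_n=(1+1/n)^4$, so that $w_n=(n+1)^{-4}$. Then \eqref{P} holds, $\sum\sqrt{w_n}<\infty$ and $\beta_n\le\delta_{n+1}$. All hypotheses of Corollary~13 in LLM are met, and so are those of their Theorem~12 for point masses. However, the number of births before $t$ is a Poisson variable $P_t$ with mean $t$, so for large $t$
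\[
\tv{Q_t(0,\cdot)-\pi}\ge\bar\pi_{\lceil2t\rceil}-\P(P_t\ge2t)\ge\mathrm{const}\cdot t^{-3}.
\]
Since $\partial_tQ_t(0,\cdot)=Q_t(1,\cdot)-Q_t(0,\cdot)$, this last difference does not decay geometrically either. Both statements thus need an extra hypothesis, and by Corollary~\ref{cor:rate} the weakest one in terms of $(\beta_n)$ and $(\delta_n)$ is $M<\infty$.

\subsection{Processes with a Gibbs invariant measure}\label{sec:gibbs}

Let $\lambda$ be a non-zero finite measure on a Borel set $W\subset\R^d$. It includes the activity, and it may have atoms. A configuration is a finite unordered family of points of $W$, repetitions being allowed. Let $\rho$ be the image of $\sum_n\lambda^{\otimes n}/n!$ on configurations. Let $V$ be a measurable energy with values in $\R\cup\{\infty\}$, such that $V(\vide)=0$ and $V(x\cup\xi)<\infty$ implies $V(x)<\infty$. We take $E=\{V<\infty\}$ and set
\[
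H(x,\xi)=V(x\cup\xi)-V(x),\qquad\mu(\dd x)=Z^{-1}\e^{-V(x)}\rho(\dd x),
\]
where $Z$ is the normalising constant.

The jumps are specified by a measurable function $c\ge0$. The particle $\xi$ of $x\cup\xi$ dies at rate $c(x,\xi)$, and a particle is added to $x$ at rate $c(x,\xi)\e^{-H(x,\xi)}\lambda(\dd\xi)$. Given $L\in\R$, we call a particle $\xi\in x$ \emph{removable} if $H(x\setminus\xi,\xi)\ge-L$. We assume the following.
\begin{enumerate}[label=(G\arabic*)]
\item For some constant $C$, we have $c\le C$ and $H(x,\xi)\ge-C(n(x)+1)$.
\item There are $L\in\R$ and $c_0>0$ such that, in each non-empty $x\in E$, the total death rate of the removable particles is at least $c_0$.
\item The move $Y$ leaves $\mu$ invariant. It need not be reversible.
\end{enumerate}
Local stability, in the form $H\ge-L$, would require every particle to be removable. We set
\begin{equation}\label{kappa}
a=\lambda(W)\,\e^L,\qquad\kappa=\frac{c_0}{(1+a)\,\e^{1+a}}.
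\end{equation}
By (G2) and induction, $V(x)\ge-Ln(x)$. Hence $1\le Z\le\e^a$ and $\mu(E_n)\le a^n/n!$.

For $N\in\N\cup\{\infty\}$, let $E_{\le N}=\{n(\cdot)\le N\}$ and
\[
\DD_N(f)=\int_{E_{\le N}}\sum_{\xi\in x}c(x\setminus\xi,\xi)\big(f(x)-f(x\setminus\xi)\big)^2\mu(\dd x).
\]

\begin{lem}\label{lem:poincare}
Under (G2), for every $N$ and every measurable $f$,
\[
\kappa\int_{E_{\le N}}\big(f-f(\vide)\big)^2\,\dd\mu\le\DD_N(f).
\]
\end{lem}

\begin{proof}
Let $T$ be the Markov kernel that deletes a removable particle, chosen with probability proportional to its death rate, and that fixes $\vide$. Put $g=(f-Tf)\1_{E_{\le N}}$. Then $g(\vide)=0$, and on $E_{\le N}$ we have $f-f(\vide)=\sum_{k\ge0}T^kg$, a finite sum at each point. By Jensen's inequality and (G2), $\|g\|^2\le\DD_N(f)/c_0$, where the norm is that of $L^2(\mu)$.

If $k>n(x)$, then $T^kg(x)=0$. Otherwise $T^k(x,\cdot)$ is carried by configurations $y$ obtained by deleting $k$ particles of $x$ and satisfying $V(y)\le V(x)+kL$. Therefore
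\[
(T^kg)^2(x)\,\e^{-V(x)}\le\e^{kL}\sum_yg(y)^2\,\e^{-V(y)},
\]
where the sum runs over the $\binom{n(x)}k$ ways to delete $k$ particles. Integrating against $\rho$ and using $\binom nk/n!=1/(k!\,(n-k)!)$, we obtain
\[
\|T^kg\|^2\le\frac{a^k}{k!}\,\|g\|^2 .
\]
We conclude by Minkowski's inequality, since by the Cauchy--Schwarz inequality
\[
\Big(\sum_{k\ge0}\sqrt{a^k/k!}\Big)^2\le\sum_{k\ge0}\Big(\frac a{1+a}\Big)^k\,\sum_{k\ge0}\frac{(1+a)^k}{k!}=(1+a)\,\e^{1+a}.\qedhere
\]
\end{proof}

The factor $1/k!$ arises because the order of the deletions is forgotten. It is what removes any restriction on the activity. The next theorem is proved in Appendix~\ref{app:gibbs}.

\begin{theo}\label{th:gibbs}
Assume (G1)--(G3). Then $X$ started from $\mu$ does not explode, $\mu$ is invariant, and
\begin{equation}\label{L2}
\|Q_tf-\mu(f)\|_{L^2(\mu)}\le\e^{-\kappa t}\,\|f-\mu(f)\|_{L^2(\mu)},\qquad f\in L^2(\mu).
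\end{equation}
Moreover, for $x=\vide$ and for $\mu$-almost every $x$,
\begin{equation}\label{geo}
X\text{ does not explode under }\P_x,\quad\text{and}\quad\sup_{t\ge0}\ \e^{\theta t}\tv{Q_t(x,\cdot)-\mu}<\infty\ \text{ for all }\theta<\kappa.
\end{equation}
If the move is constant, \eqref{geo} holds for every $x\in E$.
\end{theo}

Assumption (G3) says nothing about the move started in a given null set, and for a general move we only prove the almost everywhere statement. The Langevin move is treated for every $x$ in the next section.

\section{Application to pairwise interaction processes on $\R^d$}\label{sec:pair}

Let $V(x)=\sum_{i<j}\phi(x_i,x_j)$, with $\phi:W^2\to\R\cup\{\infty\}$ symmetric and measurable. The potential is \emph{stable} if $V(x)\ge-Bn(x)$ for some $B\ge0$ and all configurations $x$. It is \emph{superstable} if $V(x)\ge An(x)^2-Bn(x)$ with $A>0$. In both cases $\phi\ge-2B$, and we take $L=2B$. The first assertion below is Ruelle's observation.

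\begin{lem}\label{lem:removable}
If $\phi$ is stable, each non-empty $x\in E$ contains a removable particle. If $\phi$ is superstable, it contains at least $n(x)A/(A+B)$ of them.
\end{lem}

\begin{proof}
The first claim follows from $\sum_{\xi\in x}H(x\setminus\xi,\xi)=2V(x)\ge-2Bn(x)$. For the second, let $k$ be the number of removable particles, and let $y$ consist of the $m=n(x)-k$ others. If $m\ge1$, then
\[
-2Bm>\sum_{\xi\in y}H(x\setminus\xi,\xi)\ge2V(y)-2Bmk\ge2Am^2-2Bm-2Bmk.
\]
Hence $Am<Bk$, that is $k>n(x)A/(A+B)$.
\end{proof}

We consider three choices for the jumps:
\[
c_1=1,\qquad c_2(x,\xi)=\frac1{n(x)+1},\qquad c_3(x,\xi)=\frac12\min\Big(\frac1{n(x)+1},\frac{\e^{H(x,\xi)}}{\lambda(W)}\Big).
\]
The first is the Glauber dynamics. The second has total death rate one and is the choice of LLM, except that their birth rate has $n(x)\vee1$ where detailed balance requires $n(x)+1$. The third is the Metropolis--Hastings algorithm of \cite{GM}, run at the times of a unit rate Poisson process.

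For the move, we are mainly interested in the Langevin diffusion
\begin{equation}\label{sde}
\dd Z_{t,i}=-\sum_{j\ne i}\nabla\varphi(Z_{t,i}-Z_{t,j})\,\dd t+\sqrt2\,\dd B_{t,i},\qquad1\le i\le n,
\end{equation}
with normal reflection at the boundary of $W$, under the following assumption.
\begin{enumerate}[label=(L)]
\item $W$ is a compact box, $\lambda$ is a multiple of the Lebesgue measure, and $\phi(\xi,\zeta)=\varphi(\xi-\zeta)$. Either $\varphi\in C^2(\R^d)$, or $\varphi\in C^2(\R^d\setminus\{0\})$, $\varphi(0)=\infty$ and, for some $p\ge1$,
\[
\varphi(\xi)/\big|\log\|\xi\|\big|\to\infty\quad\text{and}\quad\|\nabla\varphi(\xi)\|=O(\|\xi\|^{-p})\qquad\text{as }\xi\to0.
\]
\end{enumerate}
Such diffusions are constructed for more general potentials by \cite{FG}. We check directly in Appendix~\ref{app:langevin} that, under (L), equation \eqref{sde} defines a move from every $x\in E$ and that this move satisfies (G3).

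\begin{theo}\label{th:pair}
Suppose that $\phi$ is stable and $c=c_1$, or that $\phi$ is superstable and $c\in\{c_2,c_3\}$. Then (G1) and (G2) hold with $L=2B$ and, respectively,
\[
c_0=1,\qquad c_0=\frac A{A+B},\qquad c_0=\frac A{2(A+B)(1\vee a)}.
\]
Theorem~\ref{th:gibbs} thus applies to every move that preserves $\mu$. If (L) holds and the move is given by \eqref{sde}, then \eqref{geo} holds for every $x\in E$.
\end{theo}

\begin{proof}
We have $c\le1$ and $H(x,\xi)\ge-2Bn(x)$, which gives (G1). A removable particle in a configuration of size $n$ dies at rate $1$, at rate $1/n$, or at rate at least $1/(2n(1\vee a))$, respectively. So (G2) follows from Lemma~\ref{lem:removable}. The last assertion is proved in Appendix~\ref{app:every}.
\end{proof}

\noindent\textbf{Example 3} \textit{(Lennard-Jones potential)}: Let $\varphi(\xi)=b\|\xi\|^{-12}-b'\|\xi\|^{-6}$ with $b,b'>0$, on a box $W$ in dimension $d\le11$. Assumption (L) holds with $p=13$. Superstability is classical, and can be seen as follows. Let $-m=\inf\varphi$. Cut $W$ into $k=O(r^{-d})$ cells of diameter at most $r$, and let $m_r=\inf_{\|\xi\|\le r}\varphi(\xi)$, which is positive for small $r$. Among $n$ particles, at least $(n^2/k-n)/2$ pairs share a cell. So $2V\ge(m_r/k-m)n^2-m_rn$, and $m_r/k>m$ for small $r$.

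Hence, for any activity and each of the three choices of $c$, the process converges geometrically from every configuration, with or without the Langevin move. For $c_1$ and $c_2$ this is out of reach of the comparison with $\eta$ once $W$ contains two interior points at an attracting distance. Indeed, placing $n$ particles near one of them makes the birth rate near the other exponentially large in $n$, so that $\sum w_n=\infty$.

\medskip

\noindent\textbf{Example 4} \textit{(Metropolis--Hastings algorithm in discrete time)}: Take $\phi$ superstable, $c=c_3$ and no move. Appendix~\ref{app:gibbs} shows that the hitting time $\tau$ of $\vide$ satisfies $\E\,\e^{\theta\tau}<\infty$ for all $\theta<\kappa$, from every $x$ and from $\mu$. If $\ell$ is the number of steps of the algorithm up to time $\tau$, this reads $\E(1-\theta)^{-\ell}<\infty$. One step from $\vide$ has a law bounded by $Z\mu$, so the return time to the atom $\vide$ has an exponential moment. The chain is aperiodic, as it may stay at $\vide$. By \citet[Theorem~15.0.1]{MT}, it converges geometrically from $\vide$, and therefore from every $x\in E$ at a common rate.

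\medskip

\noindent\textbf{Example 5} \textit{(stability is not enough for $c_2$)}: Let $W=\mathbb Z\setminus\{0\}$ and $\lambda(\{\pm j\})=2^{-j}$. Let $\phi(\xi,\zeta)=q(\xi)q(\zeta)\1_{|\xi|=|\zeta|}$, where $q(j)=1$ and $q(-j)=-1/j$ for $j\ge1$. This potential is positive semi-definite and bounded by $1$, hence stable with $B=1/2$. Fix $j$, and let $k$ and $l$ count the particles at $j$ and $-j$. For $c=c_2$ and $f=\1_{k\ge K}$,
\[
\DD_\infty(f)\le\mu(k=K)\ \E_\mu\Big[\frac K{K+l}\,\Big|\,k=K\Big].
\]
Given $k=K$, the ratio of the probabilities of $l+1$ and $l$ is $2^{-j}\e^{K/j-l/j^2}/(l+1)$. For large $K$ it exceeds $2$ for all $l\le3jK/4$, so $\mu(l\le jK/2\mid k=K)\to0$. Consequently $\limsup_K\DD_\infty(f)/\mathrm{Var}_\mu(f)\le2/(j+2)$. Since $j$ is arbitrary, the process without move has no spectral gap, and \eqref{L2} fails for every positive rate.

\appendix

\section{Appendix: coupling of birth-death-move processes}\label{app:coupling}

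\subsection{Construction of the coupling}

By the randomisation lemma for kernels into Borel spaces, there are measurable path-valued maps $\Phi_\pm$ on $E\times[0,1]$ with the following property. For $v$ uniform, $\Phi_+(y,v)$ has law $\int K_\beta(y,\dd z)\P^Y_z$ and $\Phi_-(y,v)$ has law $\int K_\delta(y,\dd z)\P^Y_z$.

Let $\Pi$ be a Poisson measure with atoms $(t,n,\pm,u,v)$ in $(0,\infty)\times\N\times\{+,-\}\times(0,\infty)\times[0,1]$, whose intensity is the product of the Lebesgue and counting measures. Almost surely, no two atoms share the same time $t$. Independently of $\Pi$, draw $(X_0,\eta_0)$ with marginals $\gamma$ and $\nu$ and with $n(X_0)\le\eta_0$, and then the first path $Y^{(0)}$.

Suppose that the path $Y^{(j)}$, in $E_n$, has been started at time $T_j$, and write $y_t=Y^{(j)}_{t-T_j}$. Let $T_{j+1}$ be the first time $t>T_j$ of an atom $(t,n,+,u,v)$ with $u\le\beta(y_t)$, or of an atom $(t,n,-,u,v)$ with $u\le\delta(y_t)$. There are finitely many such atoms in bounded time intervals, because $\alpha$ is locally integrable along the path. The next path is $Y^{(j+1)}=\Phi_\pm(y_{T_{j+1}},v)$.

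Each $T_j$ is a stopping time for the filtration generated by $\Pi$ and the initial data, and $Y^{(j)}$ is known at time $T_j$. By the strong Markov property of $\Pi$, this reproduces the construction of Section~\ref{sec:construction}. We build $\eta$ from the same $\Pi$, with the thresholds $\beta_n$ and $\delta_n$.

\subsection{Proof of Proposition~\ref{prop:coupling}}

When $n(X)<\eta$, the two processes use different atoms. They do not jump together, so they cannot cross. When $n(X)=\eta$, an atom that causes a birth of $X$ also causes a birth of $\eta$, and an atom that causes a death of $\eta$ also causes a death of $X$. Thus $n(X_t)\le\eta_t$ up to the explosion time of $X$.

On $[0,t]$ the chain $\eta$ is bounded by some $N$. The births of $X$ therefore come from the finitely many atoms $(s,n,+,u,v)$ with $s\le t$, $n\le N$ and $u\le\beta_n$. The number of deaths is at most $n(X_0)$ plus the number of births. So $X$ does not explode.

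Consider an atom $(s,0,+,u,v)$ with $u\le\beta_0$ and $\eta_{s-}=0$. Just before $s$, the process $X$ is at $\vide$, where the move is constant. Hence $(X_{s+r},\eta_{s+r})_{r\ge0}$ is a fixed measurable function of $(u,v)$ and of $\Pi$ shifted by $s$, and its second component starts from $1$. Evaluate this function at $(u,v)$ uniform on $(0,\beta_0]\times[0,1]$ and at an independent copy of $\Pi$. Let $R_r(F)$ be the probability that the first component is in $F$ at time $r$ and the second avoids $0$ on $[0,r]$. Then $R_r(E)=S_1(r)$, and $R_r$ does not depend on $\gamma$ or $\nu$. If $\beta_0=0$ there is no such atom, and the choice of $R_r$ is irrelevant.

On $\{\tau_0\le t\}$ there are two cases. Either $\eta_t=0$, and then $X_t=\vide$. Or there is exactly one such atom, at a time $s\le t$, for which $\eta$ avoids $0$ on $[s,t]$. The Mecke formula, and the independence of the parts of $\Pi$ before and after $s$, give
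\[
\P(X_t\in F,\ \tau_0\le t)=p_\nu(t)\1_F(\vide)+\beta_0\int_0^tp_\nu(s)R_{t-s}(F)\,\dd s .
\]
This is \eqref{lastexit}. \qed

\section{Appendix: proofs for Gibbs dynamics}\label{app:gibbs}

Let $\tau=\inf\{t\ge0:X_t=\vide\}$, with $\tau=\infty$ if $X$ explodes first. Let $\sigma_N=\inf\{t\ge0:n(X_t)\ge N\}$.

\subsection{Proof of Theorem~\ref{th:gibbs}}

\textit{Truncation.} Let $X^N$ be the process on $E_{\le N}$ obtained by suppressing births from $E_N$, and let $\mu_N=\mu(\cdot\mid E_{\le N})$. By (G1), its jump intensity is at most $\omega/2$ for some $\omega>\kappa$. Write $J$ for its jump generator and $P=\mathrm{Id}+J/\omega$. By thinning, $X^N$ is obtained by running the move and applying the Markov kernel $P$ at the times of an independent Poisson process of rate $\omega$. Its semigroup is thus
\begin{equation}\label{dyson}
Q_t^N=\sum_{k\ge0}\e^{-\omega t}\omega^k\int_{0<t_1<\dots<t_k<t}Q^Y_{t_1}PQ^Y_{t_2-t_1}\cdots PQ^Y_{t-t_k}\,\dd t_1\cdots\dd t_k ,
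\end{equation}
where $Q^Y_t$ is the transition kernel of the move.

The identity $\int\sum_{\xi\in x}g(x\setminus\xi,\xi)\rho(\dd x)=\iint g(x,\xi)\lambda(\dd\xi)\rho(\dd x)$ shows that $P$ is self-adjoint in $L^2(\mu_N)$, with $-\langle f,Jf\rangle=\DD_N(f)/\mu(E_{\le N})$. Moreover $P$ is positive semi-definite, because $P(x,\{x\})\ge1/2$. By Lemma~\ref{lem:poincare},
\[
0\le\langle f,Pf\rangle\le(1-\kappa/\omega)\|f\|^2\qquad\text{if }\mu_N(f)=0\text{ or }f(\vide)=0 .
\]
By (G3), each $Q_t^Y$ preserves $\mu_N$. It is therefore a contraction of $L^2(\mu_N)$, and it preserves both subspaces $\{\mu_N(f)=0\}$ and $\{f(\vide)=0\}$.

It follows from \eqref{dyson} that $\mu_N$ is invariant for $X^N$, and that $Q^N_t$ has norm at most $\sum_k\e^{-\omega t}(\omega t)^k(1-\kappa/\omega)^k/k!=\e^{-\kappa t}$ on centred functions. The semigroup killed at $\vide$ is given by \eqref{dyson} with $P$ replaced by its compression to $\{f(\vide)=0\}$, so it obeys the same bound. In particular, $X^N$ started from $\mu_N$ avoids $\vide$ on $[0,t]$ with probability at most $\e^{-\kappa t}$.

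\medskip

\textit{Removing the truncation.} The processes $X$ and $X^N$ agree up to $\sigma_N$. For the stationary process $X^N$, the mean number of births from $E_{N-1}$ during $[0,t]$ is
\[
t\int_{E_{N-1}}\beta\,\dd\mu_N=t\int_{E_N}\delta\,\dd\mu_N\le CNt\,\mu_N(E_N).
\]
Hence
\begin{equation}\label{level}
\P_\mu(\sigma_N\le t)\le\sum_{k\ge N}\mu(E_k)+CNt\,\mu(E_N)\le(1+CNt)\,\e^a\frac{a^N}{N!}.
\end{equation}
The rates are bounded on each $E_{\le N}$, so there is no explosion under $\P_\mu$. For bounded $f$ we then have $Q^N_tf\to Q_tf$ almost everywhere. Letting $N\to\infty$, we obtain the invariance of $\mu$, the bound \eqref{L2} (first for bounded $f$, then by density), and
\begin{equation}\label{hit}
\P_\mu(\tau>t)\le\e^{-\kappa t}.
\end{equation}

Since $\mu(\{\vide\})\ge\e^{-a}$, there is no explosion from $\vide$, and \eqref{L2} gives $\tv{Q_t(\vide,\cdot)-\mu}\le\e^{a/2-\kappa t}$. Restarting at the jump time $\tau$, we see that there is no explosion when $\tau<\infty$, and that for $0<\theta<\kappa$
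\[
\tv{Q_t(x,\cdot)-\mu}\le\e^{a/2}\,\E_x[\e^{\theta\tau}]\,\e^{-\theta t}.
\]
So \eqref{geo} holds at $x$ as soon as $\E_x\e^{\theta\tau}<\infty$ for all $\theta<\kappa$, or equivalently
\begin{equation}\label{goal}
\limsup_{t\to\infty}\ t^{-1}\log\P_x(\tau>t)\le-\kappa .
\end{equation}
By \eqref{hit}, $\E_\mu\e^{\theta\tau}<\infty$ for all $\theta<\kappa$, so this is the case for $\mu$-almost every $x$.

\medskip

\textit{Constant move.} Fix $x\in E_n$ with $n\ge1$. We turn $x$ into an atom by perturbing $\lambda$. For large $t$, set
\[
N=\lceil t/\sqrt{\log t}\,\rceil,\qquad h=\e^{-CN}/t,\qquad\lambda_h=\lambda+h\sum_{\xi\in x}\Delta_\xi .
\]
We mark with $h$ the objects built on $\lambda_h$. Assumptions (G1)--(G3) still hold, with the same $C$, $L$ and $c_0$, and $a_h\to a$, $\kappa_h\to\kappa$ as $t\to\infty$. Moreover $\mu_h(\{x\})\ge\e^{-a_h-V(x)}h^n/n!$.

The new process differs from $X$ by extra births, whose total rate before $\sigma_N$ is at most $nhC\e^{CN}=nC/t$. So, on paths stopped at $t\wedge\sigma_N$,
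\[
\P_x\le\e^{nC}\,\P^h_x\le\e^{nC}\,\P^h_{\mu_h}/\mu_h(\{x\}).
\]
We apply this to $\{\tau>t,\sigma_N>t\}$ and to $\{\sigma_N\le t\}$. By \eqref{hit} and \eqref{level},
\[
\P_x(\tau>t)\le C_x\,h^{-n}\Big(\e^{-\kappa_ht}+(1+CNt)\,\e^{a_h}\frac{a_h^N}{N!}\Big),
\]
with $C_x$ independent of $t$. Now $h^{-n}=\e^{o(t)}$, $N=o(t)$ and $\log N!\sim t\sqrt{\log t}$. This proves \eqref{goal}. \qed

\subsection{The Langevin move}\label{app:langevin}

If $\varphi\in C^2(\R^d)$, the drift in \eqref{sde} is Lipschitz on $W^n$. The reflected equation is then well posed \citep{tanaka}, and it is classical that it preserves the probability measure $\nu\propto\e^{-V}\dd z$ on $W^n$. By symmetry, it projects to a Markov process on $E_n$.

Consider the singular case of (L), and fix $n\ge2$. Let $s(z)$ be the smallest distance between two particles, and let
\[
m(r)=\inf_{\|\xi\|\le2r}\varphi(\xi).
\]
By (L), $\e^{-m(r)}=O(r^k)$ for every $k$. Interpolating between $\varphi$ and the constant $m(r)$, choose an even function $\varphi_r\in C^2(\R^d)$ equal to $\varphi$ on $\{\|\xi\|\ge r/2\}$ and at least $m(r)$ on $\{\|\xi\|\le2r\}$. The corresponding invariant measures $\nu_r$ converge to $\nu$ in total variation, and $\nu_r(s\le2r)=O(\e^{-m(r)})$.

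On $\{s\ge r/2\}$ the drift is $O(r^{-p})$. So for small $r$, a path started in $\{s=r\}$ stays in $\{r/2\le s\le2r\}$ for a time $r^{p+2}$ with probability at least $1/2$. Observing the stationary $\varphi_r$-diffusion on a time grid of this mesh, we find that it visits $\{s\le r\}$ before a fixed time with probability $O(r^{-p-2}\e^{-m(r)})$, which tends to $0$.

These diffusions coincide until $s$ reaches $r$, so they define the solution of \eqref{sde} up to the first collision. The estimate shows that there is no collision from $\nu$-almost every point, and that $\nu$ is invariant. Finally, start from any point with $s>0$. By Girsanov's theorem, the law of $Z_t$ on the event of no collision up to time $t$ is absolutely continuous. The Markov property at time $t$, with $t\to0$, shows that there is no collision from this point either.

\subsection{End of the proof of Theorem~\ref{th:pair}}\label{app:every}

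We prove \eqref{goal} for $x\in E_n$, $n\ge1$, in the singular case of (L). If $\varphi\in C^2(\R^d)$, the same proof applies with all conditions on mutual distances deleted. Fix an integer $k\ge1$ and $q>1$. Constants, denoted by $C'$ or implicit in $O(\cdot)$, may depend on $x$, $k$ and $q$, but not on the small parameter $\ep$. Put $r=\ep^{1/(4p)}$, so that $r\ge\ep^{1/4}$. Let $\Omega_\ep$ be the event that, during $[0,\ep]$:
\begin{enumerate}[label=(\alph*)]
\item there are at most $k$ jumps;
\item no particle is born within distance $2r$ of another one;
\item no particle goes farther than $\ep^{1/3}$ from the point where it started or was born.
\end{enumerate}
Until one of these conditions is violated, the jump rates are bounded, the mutual distances exceed $2r-4\ep^{1/3}\ge3r/2$, and the drift is $O(r^{-p})=O(\ep^{-1/4})$. The first violation concerns (a) with probability $O(\ep^k)$, and (b) with probability $O(\e^{-m(r)})=O(\ep^k)$. The drift contributes only $O(\ep^{3/4})$ to a displacement. So a first violation of (c) requires one of at most $n+k$ Brownian motions to oscillate by a constant times $\ep^{1/3}$, which has probability $O(\ep^k)$. Thus
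\begin{equation}\label{bad}
\P_x(\Omega_\ep^c)=O(\ep^k).
\end{equation}

Let $\tilde\P_x$ be the law of the free process, in which particles follow \eqref{sde} without drift, die at rate one and are born at rate $\lambda(\dd\xi)$. At time $\ep$, it consists of a Poisson process of intensity $(1-\e^{-\ep})\lambda$ and of at most $n$ independent survivors, each with density $O(\ep^{-d/2})$. Its law therefore has density $O(\ep^{-nd/2})$ with respect to $\rho$ on $E_{\le n+k}$.

We apply Girsanov's theorem on each interval between jumps, and compare the densities of the jump times and locations, as in \cite{locherbach} and \cite{BL}. On $\Omega_\ep$, the density of $\P_x$ with respect to $\tilde\P_x$ is a product $\Lambda_1\Lambda_2$. The factor $\Lambda_1$ is the exponential martingale of the drift, stopped at the first violation. Its exponent has bracket $O(\ep^{1/2})$, so each moment of $\Lambda_1$ under $\tilde\P_x$ is bounded uniformly in $\ep$. With $\tilde\alpha=\lambda(W)+n(\cdot)$, the other factor is
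\[
\Lambda_2=\exp\Big(\int_0^\ep(\tilde\alpha-\alpha)(X_u)\,\dd u\Big)\prod_{\text{births}}c\,\e^{-H}\prod_{\text{deaths}}c\ \le\ C'\exp\Big(-\sum_{\text{births}}H\Big),
\]
where $c$ and $H$ are evaluated at the corresponding jumps.

On $\Omega_\ep$, every value of $H$ is at least $-C'$, so $\Lambda_2\le C'$ and each death raises $V$ by at most $C'$. Between two jumps, $V$ changes by $O(\ep^{-1/4}\ep^{1/3})=O(1)$. Hence $V(X_\ep)\le C'+\sum_{\text{births}}H$, and so $\Lambda_2^q\le C'\Lambda_2\le C'\e^{-V(X_\ep)}$. For measurable $f:E\to[0,1]$, H\"older's inequality now gives
\begin{equation}\label{smooth}
\E_x[f(X_\ep)\1_{\Omega_\ep}]\le C'\Big(\tilde\E_x\big[f(X_\ep)\,\e^{-V(X_\ep)}\1_{\Omega_\ep}\big]\Big)^{1/q}\le C'\big(\ep^{-nd/2}\mu(f)\big)^{1/q}.
\end{equation}

Take $\ep=\e^{-\kappa t/k}$ and $f(y)=\P_y(\tau>t-\ep)$, so that $\mu(f)\le\e^{-\kappa(t-\ep)}$ by \eqref{hit}. The Markov property at time $\ep$, together with \eqref{bad} and \eqref{smooth}, yields for large $t$
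\[
\P_x(\tau>t)\le C'\e^{-\kappa t}+C'\exp\Big(-\frac{\kappa t}q\Big(1-\frac{nd}{2k}\Big)\Big).
\]
Since $k$ can be taken arbitrarily large and $q$ arbitrarily close to $1$, \eqref{goal} follows. \qed

\end{document}
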